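\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,latexsym}

\DeclareMathOperator{\tsr}{tsr}
\DeclareMathOperator{\rc}{rc}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\her}{her}

\newtheorem{Th}{Theorem}[section]
\newtheorem{pro}[Th]{Proposition}
\newtheorem{coro}[Th]{Corollary}
\newtheorem{lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[Th]{Remark}
\newtheorem{df}[Th]{Definition}
\newtheorem{ex}[Th]{Example}

\begin{document}

\title[Crossed products by amenable groups]{Topological stable rank of crossed products by amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification 46L05 (primary); 46L55, 19B10 (secondary).}

\begin{abstract}
Let $A$ be a unital C*-algebra of topological stable rank one without finite dimensional representations, and let $\alpha$ be any action of a discrete amenable group $G$ on $A$. We prove that
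$\tsr(A\rtimes_\alpha G)\leq 2+\min\{d,\rc(A)\}$,
where $d$ is the number of generators of the image of $G$ in the automorphism group of the Cuntz semigroup, and $\rc(A)$ is the radius of comparison. In particular the stable rank is finite for every finitely generated amenable group, and this property characterizes amenability. It is at most two if $A$ has strict comparison or if each $\alpha_g$ is approximately inner. No freeness, simplicity, nuclearity or exactness is assumed.
\end{abstract}

\maketitle

\section{Introduction}

When Rieffel defined the topological stable rank, one of his first theorems about it was the inequality $\tsr(A\rtimes_\alpha{\mathbb Z})\leq\tsr(A)+1$, valid for every automorphism (\cite{Ri}). For finite groups the subject starts with Blackadar's work on symmetries of the CAR algebra (\cite{Bl}). Osaka and Teruya (\cite{OT}) proved that $\tsr(A\rtimes_\alpha G)\leq 2$ when $G$ is finite and $A$ is tsr boundedly divisible with $\tsr(A)=1$. Jeong, Osaka, Phillips and Teruya (\cite{JOPT}) later obtained the bound $\tsr(A)+|G|-1$ for all unital $A$. The introduction of \cite{OT} asks for the stable rank of the crossed product by an arbitrary discrete group.

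By iteration these estimates reach the virtually polycyclic groups. Beyond that class and its direct limits, the results known to us for amenable groups require a Rokhlin type property of the action or ${\mathcal Z}$-stability of the algebra. Free minimal actions on compact spaces are treated in \cite{LN} and \cite{GL}, and actions with a weak Rokhlin property on nuclear algebras in \cite{ELNW}. For simple, separable, unital, nuclear, ${\mathcal Z}$-stable algebras the crossed product by a countable amenable group is again ${\mathcal Z}$-stable (\cite{OAI}, \cite{Ga}), and so has stable rank one when it is simple and finite (\cite{Ro}). None of these results shows that $\tsr(A\rtimes_\alpha G)$ is even finite for a general simple $A$ of stable rank one and a finitely generated amenable $G$.

In this paper we give estimates for all actions of all amenable groups. Let $A$ be unital, with $\tsr(A)=1$ and without non-zero finite dimensional representations. For instance, $A$ may be any infinite dimensional simple unital C*-algebra of stable rank one. We show that
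$$
\tsr(A\rtimes_\alpha G)\leq 2+\min\{d(\alpha),\rc(A)\}
$$
(Theorem~\ref{main}). Here $d(\alpha)$ is the least number of generators of the image of $G$ in $\Aut(\Cu(A))$, and $\rc(A)$ is the radius of comparison. The first bound is an analogue of Rieffel's inequality for all finitely generated amenable groups, and it fails for every finitely generated non-amenable group. The second does not depend on the group. We also extend the bound $2$ of Osaka and Teruya from finite groups to amenable groups, provided that $K_0(A)$ is torsion free. Whenever our bound is $2$, the homotopy groups of the unitary group of the crossed product are its $K$-groups.

The proof does not use Rokhlin towers. To a finitely supported matrix over $A\rtimes_\alpha G$ we attach a matrix over $A$, indexed by a F\o lner set, whose left invertibility implies that of the original matrix. Gaussian elimination with very small pivots shows that this stronger property is generic as soon as a single matrix of slightly larger width has it. Such a matrix is then built from Hall's marriage theorem. The construction needs a fraction of the unit which is almost invariant up to equivalence. This is a real difficulty: An, Gong and Liu (\cite[Proposition~2.1]{AGL}) found, in an algebra of real rank zero and stable rank one, a projection $q\sim 1-q$ such that no direct sum of distinct translates of $q$ dominates the unit. The terms $d(\alpha)$ and $\rc(A)$ arise at this step.

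Several ingredients are borrowed. The linearization is Higman's (\cite{Hi}), and the use of F\o lner sets to solve linear equations in group rings goes back to Tamari. Lemma~\ref{monoid}(3) is in the spirit of the cancellation laws of K\"onig and Tarski. Our reduction to real rank zero is a variant of a theorem of Fu (\cite{Fu}), with a smaller ideal in place of the trace kernel.

We have not been able to decide whether the bound $2$ always holds, and we do not determine when the stable rank is one.

Section 2 collects what we need about left invertible matrices. In section 3 we recall some comparison theory and construct a quotient of real rank zero. Section 4 contains the elimination argument. The main theorem and its consequences are proved in section 5.

\section{Topological stable rank}

Let $E$ be a unital C*-algebra. A {\it projection over} $E$ is a projection in some $M_k(E)$, and $1_k$ is the unit of $M_k(E)$. For projections $p\in M_k(E)$ and $q\in M_l(E)$ we put $\Hom_E(p,q)=qM_{l,k}(E)p$. An element $x$ of this space is {\it left invertible} if $yx=p$ for some matrix $y$.

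\begin{df}
Let $Lg_m(E)$ be the open set of left invertible columns in $E^m$. The {\it topological stable rank} $\tsr(E)$ is the least $m$ for which $Lg_m(E)$ is dense in $E^m$, or $\infty$ if there is none.
\end{df}

The following facts are standard; see \cite{Ri}.

\begin{Th}\label{rieffel}
Let $E$ be a unital C*-algebra.
\begin{enumerate}
\item The stable rank of a quotient of $E$ is at most $\tsr(E)$. Stable rank one passes to matrix algebras and corners, and implies cancellation of projections.
\item $\tsr(C([0,1],E))\leq\tsr(E)+1$.
\item $Lg_m(E)$ is dense for $m\geq\tsr(E)$, and $GL_m(E)$ acts transitively on it for $m>\tsr(E)$.
\item The components of $Lg_m(E)$ are the orbits of the identity component of $GL_m(E)$.
\item If $E$ contains two isometries with orthogonal ranges, then $\tsr(E)=\infty$.
\end{enumerate}
\end{Th}

\begin{lem}\label{schur}
A block matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $a$ invertible is left invertible if and only if $d-ca^{-1}b$ is. Consequently, if $1_k\oplus x$ is a limit of left invertible matrices, then so is $x$.
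\end{lem}

{\it Proof}.
Row and column operations reduce the matrix to $a\oplus(d-ca^{-1}b)$. If the matrix tends to $1_k\oplus x$, then $a$ is eventually invertible and $d-ca^{-1}b$ tends to $x$.
\hfill$\Box$

\begin{lem}\label{move}
Let $p$ and $n$ be projections over $E$ such that the corner $\Hom_E(n,n)$ has stable rank at most two, and put $P=p\oplus n\oplus n\oplus n$. For $\Lambda\in\Hom_E(n,P)$ and $\delta>0$ there is a unitary $U\in\Hom_E(P,P)$ with $\|pU\Lambda\|<\delta$.
\end{lem}

{\it Proof}.
Choose $\Lambda'$ with $\|\Lambda-\Lambda'\|<\delta$ whose component in $n\oplus n\oplus n$ is left invertible. By Theorem~\ref{rieffel}(3) and a row operation, some invertible operator on $P$ takes $\Lambda'$ to the inclusion of the last summand. So the range projection of $\Lambda'$ is similar, and hence unitarily equivalent, to the projection onto that summand. This gives a unitary $U$ with $pU\Lambda'=0$.
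\hfill$\Box$

\section{Comparison theory}

We write $a\precsim b$ for Cuntz subequivalence, $[a]$ for the class of $a$ in the Cuntz semigroup $\Cu(A)$, and $\ll$ for compact containment. Thus $[(a-\delta)_+]\ll[a]$ for $\delta>0$. The hereditary subalgebra generated by $a$ is $\her(a)$, and $V(A)$ is the Murray--von Neumann semigroup with its algebraic order.

The {\it radius of comparison} $\rc(A)$ (\cite{To1}) is the infimum of the numbers $r>0$ with the following property: if $a,b$ are positive matrices over $A$ and $d_\tau(a)+r<d_\tau(b)$ for all normalized $2$-quasitraces $\tau$, then $a\precsim b$. It is zero when $A$ has strict comparison.

{\it Throughout this section $A$ is a unital C*-algebra with $\tsr(A)=1$ and without non-zero finite dimensional representations.}

\begin{Th}\label{known}
\begin{enumerate}
\item {\rm(\cite[Theorem~4.3]{RW})} If $x+z\leq y+z'$ and $z'\ll z$ in $\Cu(A)$, then $x\leq y$.
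\item {\rm(\cite[Proposition~2.5]{CES})} If $a\precsim b$, then $a=y^*y$ for some $y$ with $yy^*\in\her(b)$.
\item {\rm(\cite[Theorem~9.1]{APRT})} For each $n$ there is a full $a\in A_+$ with $n[a]\leq[1]$.
\item {\rm(\cite[Theorem~3.8]{APRT})} In the Cuntz semigroup of a separable C*-algebra of stable rank one, finite infima exist and addition distributes over them.
\end{enumerate}
\end{Th}

It follows that any two full elements $a,b\in A_+$ dominate a common full element. Indeed, take a separable unital subalgebra of stable rank one in which $[1]\leq k[a]$ and $[1]\leq k[b]$. There we have
$$
2k([a]\wedge[b])=\bigwedge_{i=0}^{2k}\bigl(i[a]+(2k-i)[b]\bigr)\geq[1],
$$
and by (2) the class $[a]\wedge[b]$ has a representative in $A$.

\begin{lem}\label{orth}
Let $p\in M_l(A)_+$, $k\in\her(p)_+$ and $e\in A_+$ satisfy $[e]+[k]\leq[p]$. For every $\delta>0$ there is $y\in\overline{pA^l}$ with $y^*y=e$ and $(k-\delta)_+y=0$.
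\end{lem}

{\it Proof}.
Take a positive contraction $g\in C^*(k)$ with $g(k-\delta)_+=(k-\delta)_+$ and $[g]\ll[k]$. Put $w=(1-g)p(1-g)\in\her(p)$. Since $g+(1-g)^2$ is invertible, $[p]\leq[w]+[g]$. Theorem~\ref{known}(1) gives $[e]\leq[w]$. As $(k-\delta)_+w=0$, Theorem~\ref{known}(2) provides $y$.
\hfill$\Box$

\medskip

The next lemma says that a generic self-adjoint element has a very small kernel.

\begin{lem}\label{kernel}
Let $c\in A_+$ be full. The self-adjoint elements $h$ such that $h^2+b$ is invertible for some $b\in A_+$ with $[b]\leq2[c]$ are dense in $A_{sa}$.
\end{lem}

{\it Proof}.
Let $H=\overline{cA}\oplus\overline{cA}$. For a column $\xi=(h,\beta)\in A_{sa}\oplus H$ let ${\mathcal L}(\xi)$ be the left ideal generated by its three entries. Fix $\delta,\eta>0$ and $a\in(c-\delta)_+A$. The set of $\xi$ with ${\rm dist}(a,{\mathcal L}(\xi))<\eta$ is open. We claim that it is dense.

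Given $\xi$, put $\zeta=(a^*,0)$, $k=\xi\xi^*+\zeta\zeta^*$ and $p=1\oplus c\oplus c$. Then $k\in\her(p)$ and $[k]\leq[1]+[c]$. Choose a positive contraction $e\in C^*(c)$ with $ea=a$. For $\gamma>0$, Lemma~\ref{orth} gives $y=(y_0,y_1)\in A\oplus H$ with $y^*y=e$ and $(k-\gamma^2)_+y=0$. Hence $\|y^*\xi\|\leq\gamma$ and $\|y^*\zeta\|\leq\gamma$. For $t>0$ set
$$
\xi'=\bigl(h+t(y_0a+a^*y_0^*),\ \beta+ty_1a\bigr).
$$
Then $y^*\xi'=y^*\xi+ta+t(y^*\zeta)y_0^*$, so ${\rm dist}(a,{\mathcal L}(\xi'))\leq\gamma/t+\gamma$. Choosing first $t$ and then $\gamma$ small proves the claim.

Since $c$ is full, there are $\delta>0$ and finitely many $d_j\in A$ and $a_j\in(c-\delta)_+A$ with $\sum_jd_ja_j=1$. Take $\eta$ with $\eta\sum_j\|d_j\|<1$ and intersect the dense open sets belonging to the $a_j$. For $(h,\beta)$ in the intersection we have ${\mathcal L}(h,\beta)=A$. So $h^2+\beta^*\beta$ is invertible, and $[\beta^*\beta]\leq2[c]$.
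\hfill$\Box$

\begin{pro}\label{quotient}
Let $\alpha$ be an action of a countable group $G$ on $A$. There is an invariant $*$-ideal $I_0$ of $\ell^\infty(A)$, with closure $I$ and quotient $D=\ell^\infty(A)/I$, such that the following hold.
\begin{enumerate}
\item If $(b_n)$ is a matrix over $I_0$ and $L\geq1$, then $L[b_n^*b_n]\leq[1]$ for all large $n$.
\item $D$ is non-zero, has real rank zero and stable rank one, and has no non-zero finite dimensional representation.
\item If $g\in G$ acts trivially on $\Cu(A)$, then it acts trivially on $V(D)$.
\item For integers $r>\rc(A)$ and $C\geq1$ there is $M\geq 1$ such that $Mw\leq C[1]$ implies $w\leq r[1]$ in $V(D)$.
\end{enumerate}
\end{pro}

{\it Proof}.
Let $G_n$ be finite sets increasing to $G$. Choose full $a_n\in A_+$ with $n[a_n]\leq[1]$, and then full $c_n\in A_+$ with $\alpha_g(c_n)\precsim a_n$ for all $g\in G_n$. Let $I_0$ consist of the bounded sequences $(b_n)$ for which there are $g_1,\dots,g_k\in G$, repetitions allowed, with
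$$
[b_n^*b_n]\leq\sum_{i=1}^k[\alpha_{g_i}(c_n)]\quad\hbox{for all large }n.
$$
This is an invariant $*$-ideal, and $I$ contains the null sequences.

(1) A matrix over $I_0$ satisfies an inequality of the same form, and its right side is eventually at most $k[a_n]$.

(2) By (1) we have $1\notin I_0$, so $D\neq0$. There is a unital homomorphism $A\to D$, so $D$ has no non-zero finite dimensional representation. If $a=u|a|$ is invertible in $A$, then $u(|a|+\varepsilon)$ has an inverse of norm at most $1/\varepsilon$. Hence $\ell^\infty(A)$ and $D$ have stable rank one.

Let $h\in D_{sa}$. By Lemma~\ref{kernel} it has a self-adjoint lift $(h_n)$ with $h_n^2+b_n\geq2\gamma_n^2$, where $\gamma_n>0$, $b_n\geq 0$ and $[b_n]\leq2[c_n]$. Let $v_n=f_n(h_n)$, where $f_n(t)=\max\{-1,\min\{1,t/\gamma_n\}\}$, and put $k_n=1-v_n^2$. Then $k_nb_nk_n\geq\gamma_n^2k_n^2$, so $k_n\precsim b_n$ and $(k_n)\in I_0$. The image $v$ of $(v_n)$ is therefore a self-adjoint unitary with $vh=hv\geq0$. Thus $(h+\varepsilon v)^2\geq\varepsilon^2$ for all $\varepsilon>0$, and $D$ has real rank zero.

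For (3) and (4) let $p$ be a projection over $D$, and lift it to a sequence $(p_n)$ of positive contractions.

(3) Choose $y_n$ with $y_n^*y_n=\alpha_g((p_n-\frac12)_+)$ and $y_ny_n^*\in\her((p_n-\frac12)_+)$. Then $\min\{2p_n,1\}y_n=y_n$, so the image $y$ of $(y_n)$ satisfies $y^*y=\frac12\alpha_g(p)$ and $py=y$. Hence $[\alpha_g(p)]\leq[p]$. The same holds for $g^{-1}$, and cancellation gives equality.

(4) Choose $M$ with $(C+1)/M<r-\rc(A)$, and suppose $M[p]\leq C[1]$. Lifting a partial isometry, we find matrices $y_n$ with $C$ rows and a self-adjoint matrix $(b_n)$ over $I_0$ such that $\|p_n^{\oplus M}-y_n^*y_n-b_n\|<\frac12$. By (1),
$$
M[(p_n-\tfrac12)_+]\leq[y_n^*y_n]+[\,|b_n|\,]\leq(C+1)[1]
$$
for large $n$. The definition of $\rc(A)$ now gives $(p_n-\frac12)_+\precsim1_r$. So $(p_n-\frac12)_+=z_n^*z_n$ for a matrix $z_n$ with $r$ rows, and $[p]\leq r[1]$.
\hfill$\Box$

\medskip

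For the rest of this section and in the next one, $D$ denotes any unital C*-algebra with the properties in Proposition~\ref{quotient}(2). The semigroup $V(D)$ is cancellative. It also has the Riesz decomposition property (\cite[Theorem~1.1]{Zh}): if $a\leq\sum b_j$, then $a=\sum a_j$ with $a_j\leq b_j$. The first two parts of the next lemma are known (see \cite{PR}).

\begin{lem}\label{monoid}
Let $n,K,L$ be positive integers.
\begin{enumerate}
\item For every full $t\in V(D)$ there is a full $t'$ with $nt'\leq t$.
\item There is $x\in V(D)$ with $nx\leq[1]\leq(n+1)x$.
\item If $Ka\leq Kb$ in $V(D)$, then there is $e\in V(D)$ with $a\leq b+e$ and $Le\leq Ka$.
\end{enumerate}
\end{lem}

{\it Proof}.
(1) The full corner defined by $t$ has no non-zero finite dimensional representation. Apply Theorem~\ref{known}(3) to it, and use real rank zero to find a full projection in the resulting hereditary subalgebra.

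For the other parts we use the following observation (\cite[Lemma~1.9]{We}):
\begin{equation}\label{layers}
a\leq kb\quad\Longrightarrow\quad b=\sum_{j=0}^kb_j\ \hbox{ and }\ a=\sum_{j=0}^kjb_j\ \hbox{ for some }b_j.
\end{equation}
To see it, write $a=a'+a''$ with $a'\leq(k-1)b$ and $a''\leq b$, and take the $b_j$ for $a'$ by induction. Write $a''=\sum a_j$ with $a_j\leq b_j$, and move each $a_j$ from $b_j$ to $b_{j+1}$.

(2) By (1), $[1]=n^2b+a$ with $b$ full. Apply (\ref{layers}) and put $x=nb+\sum_j\lfloor j/n\rfloor b_j$. Then $nx\leq[1]\leq nx+nb\leq(n+1)x$.

(3) Apply (\ref{layers}) to $a\leq Kb$ and put $c_1=\sum_{j\geq1}b_j$. Then $a=c_1+a'$, $b=c_1+b'$ and $a\leq Kc_1$. Cancellation gives $Ka'\leq Kb'$, so we can repeat the argument. After $L$ steps we have $a=c_1+\dots+c_L+e$, with $\sum c_i\leq b$ and $e\leq Kc_i$ for every $i$. Hence $a\leq b+e$ and $Le\leq K\sum c_i\leq Ka$.
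\hfill$\Box$

\section{Matrices attached to a F\o lner set}

Let $\alpha$ be an action of an amenable group $G$ on a unital C*-algebra $E$. Put $B=E\rtimes_\alpha G$, with canonical unitaries $u_g$, and fix a finite set $S\subset G$ containing the identity.

Let $p,q$ be projections over $E$. We say that $y\in\Hom_B(p,q)$ is {\it supported in} $S$ if $y=\sum_{s\in S}y_su_s$ with $y_s\in\Hom_E(\alpha_s(p),q)$. We put $y_g=0$ for $g\notin S$. For a finite set $T\subset G$ and a matrix $a$ over $E$ write
$$
\Delta_T(a)=\bigoplus_{h\in T}\alpha_h(a).
$$
Given a non-empty finite set $F\subset G$, define
$$
W_F(y)=\bigl(\alpha_g(y_{g^{-1}h})\bigr)_{g\in F,\ h\in FS}\in\Hom_E(\Delta_{FS}(p),\Delta_F(q)).
$$
The map $W_F$ is linear, and for matrices $a,b$ over $E$ we have
\begin{equation}\label{module}
W_F(ayb)=\Delta_F(a)\,W_F(y)\,\Delta_{FS}(b).
\end{equation}

\begin{lem}\label{window}
If $W_F(y)$ is left invertible, then so is $y$.
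\end{lem}

{\it Proof}.
The product of $W_F(y)$ with the column $(u_hp)_{h\in FS}$ is the column $(u_gy)_{g\in F}$. Hence each $u_hp$, and therefore $p$, is a left multiple of $y$.
\hfill$\Box$

\medskip

We first construct one almost square matrix which satisfies this condition. This is the only place where amenability is used.

\begin{pro}\label{hall}
For every $\eta>0$ there are a non-empty finite set $F\subset G$ and positive integers $\kappa\leq\rho\leq(1+\eta)\kappa$ with the following property. If $q,z$ are projections over $E$ and $\alpha_s(q)\precsim z$ for all $s\in S$, then there is $\Gamma\in\Hom_B(q^{\oplus\kappa},z^{\oplus\rho})$, supported in $S$, such that $W_F(\Gamma)$ is left invertible.
\end{pro}

{\it Proof}.
Choose $k$ with $(1+1/k)^2\leq1+\eta$, and write $[k]=\{1,\dots,k\}$. By amenability there are non-empty finite sets $F$ and $\Omega$ with
$$
k|FS|\leq(k+1)|F|,\qquad k|S\Omega|\leq(k+1)|\Omega|.
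$$
We take $F$ of least cardinality. Put $\kappa=k|\Omega|$ and $\rho=(k+1)|S\Omega|$. Join $(h,i)\in FS\times[k]$ to $(g,j)\in F\times[k+1]$ by an edge when $h\in gS$.

\medskip
{\bf Claim 1}: This bipartite graph has a matching which covers $FS\times[k]$.

Let $\emptyset\neq U\subset FS$, and let $F_1=\{g\in F:gS\cap U=\emptyset\}$. This is a proper subset of $F$, so $k|F_1S|\geq(k+1)|F_1|$. Hence
$$
k|U|\leq k|FS|-k|F_1S|\leq(k+1)|F\setminus F_1|.
$$
The right side is the number of neighbours of any subset of $FS\times[k]$ with projection $U$. Hall's marriage theorem proves the claim.

\medskip
Choose $v_s$ with $v_s^*v_s=\alpha_s(q)$ and $v_sv_s^*\leq z$. Index the columns of $\Gamma$ by $(f,i)\in\Omega\times[k]$ and the rows by $(f',j)\in S\Omega\times[k+1]$. Assign to the positions of the matrix pairwise distinct powers of two, denoted $\omega(f',j;f,i)$. For $\sigma>0$ define
$$
\Gamma_{(f',j),(f,i)}=
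\begin{cases}
\sigma^{\omega(f',j;f,i)}v_su_s&\hbox{if }s=f'f^{-1}\in S,\\
0&\hbox{otherwise.}
\end{cases}
$$
The rows of $W_F(\Gamma)$ are indexed by triples $(g,f',j)$ and its columns by triples $(h,f,i)$. The entry vanishes unless $g^{-1}h=f'f^{-1}=s\in S$. In that case we call the position an {\it edge}. The entry is then $\sigma^{\omega(f',j;f,i)}$ times $\alpha_g(v_s)$, which is an isometry from $\alpha_h(q)$ into $\alpha_g(z)$.

An edge satisfies $gf'=hf$. So $W_F(\Gamma)$ is a direct sum of blocks, one for each value of this product, and it suffices to treat one block. Within a block a row is determined by $(g,j)$, and also by $(f',j)$; the same is true of columns. In particular its edges have distinct weights $\omega$.

If $(h,f,i)$ is a column of the block and $h=gs$ with $g\in F$ and $s\in S$, then $(g,sf,j)$ is a row of the block for every $j$. Claim 1 therefore gives a matching which covers all columns of the block. Let $\mu$ be such a matching of least total weight, viewed as a map from columns to rows. It is unique, because different sets of edges have different total weights.

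\medskip
{\bf Claim 2}: The block is left invertible for small $\sigma$.

Keep only the rows $\mu(a)$, where $a$ runs through the columns. Multiply row $\mu(a)$ on the left by $\sigma^{-\omega(\mu(a);a)}$ times the adjoint of the isometry at position $(\mu(a),a)$. The result is a square matrix $1+R$ with $R_{aa}=0$ and $\|R_{ab}\|\leq\theta_{ab}$. Here
$$
\theta_{ab}=\sigma^{\omega(\mu(a);b)-\omega(\mu(a);a)}
$$
if $a\neq b$ and $(\mu(a),b)$ is an edge, and $\theta_{ab}=0$ otherwise.

Suppose that $a_1,\dots,a_l$ are distinct and $\theta_{a_1a_2}\theta_{a_2a_3}\cdots\theta_{a_la_1}\neq0$. Matching $a_{i+1}$ to $\mu(a_i)$ cyclically changes $\mu$ into another matching, of strictly larger weight. So the product is a positive power of $\sigma$. It follows that all non-leading coefficients of the characteristic polynomial of the scalar matrix $\theta$ tend to zero with $\sigma$. Thus $\theta$ has spectral radius less than one for small $\sigma$. Since $\|(R^n)_{ab}\|\leq(\theta^n)_{ab}$, the Neumann series for $(1+R)^{-1}$ converges. This proves the claim.

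There are finitely many blocks, so one $\sigma$ works for all of them.
\hfill$\Box$

\medskip

From now on $G$ acts on $D$, and we take $E=C([0,1],D)$ with the pointwise action. We regard $D$ as the constant functions. The interval serves to prove connectedness together with density.

\begin{pro}\label{gauss}
Let $T\subset G$ be finite and non-empty, and let $p,t$ be projections over $D$ with $t$ full. For every $L\in\Hom_E(\Delta_T(p),\Delta_T(p\oplus t))$ and $\varepsilon>0$ there is $\lambda\in\Hom_E(p,p\oplus t)$ with $\|\lambda\|\leq\varepsilon$ such that $L+\Delta_T(\lambda)$ is left invertible.
\end{pro}

{\it Proof}.
By Lemma~\ref{monoid}(1) there is a full projection $t'$ over $D$ with $3|T|^2[t']\leq[t]$. Each translate of $t'$ is full. Repeated Riesz decomposition therefore gives orthogonal projections $q_1,\dots,q_J$ over $D$ with sum $p$ such that
$$
\alpha_{g^{-1}h}(q_j)\precsim t'\qquad(g,h\in T,\ 1\leq j\leq J).
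$$
We prove the statement for all $L$ by induction on $J$, the case $J=0$ being trivial.

Put $n=\bigoplus_{g,h\in T}\alpha_{g^{-1}h}(q_1)$. Let $\Lambda\in\Hom_E(n,p\oplus t)$ be the block row with entries $\alpha_g^{-1}(L_{g,h}\,\alpha_h(q_1))$. We have $3[n]\leq[t]$, and $\Hom_E(n,n)$ has stable rank at most two by Theorem~\ref{rieffel}. Lemma~\ref{move} gives a unitary $U$ on $p\oplus t$ with $\|q_1U\Lambda\|<\varepsilon/|T|$.

Let $p'=p-q_1$. With respect to the decompositions $p=q_1\oplus p'$ and $p\oplus t=q_1\oplus(p'\oplus t)$, write
$$
\Delta_T(U)L=\begin{pmatrix}L_{11}&L_{12}\\L_{21}&L_{22}\end{pmatrix}.
$$
Each entry of the $T\times T$ matrix $L_{11}$ is the image under some $\alpha_g$ of an entry of $q_1U\Lambda$. So $\|L_{11}\|<\varepsilon$, and $L_{11}+\varepsilon$ is invertible on $\Delta_T(q_1)$. By induction there is $\lambda'\in\Hom_E(p',p'\oplus t)$ with $\|\lambda'\|\leq\varepsilon$ such that
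$$
L_{22}-L_{21}(L_{11}+\varepsilon)^{-1}L_{12}+\Delta_T(\lambda')
$$
is left invertible. By Lemma~\ref{schur} we may take $\lambda=U^*(\varepsilon q_1\oplus\lambda')$.
\hfill$\Box$

\medskip

The two propositions reduce our problem to inequalities in $V(D)$. For an integer $r\geq1$ consider the following condition.

\begin{itemize}
\item[$(*_r)$] For each $N\geq1$ there is $\eta>0$ such that, for all positive integers $\kappa\leq\rho\leq(1+\eta)\kappa$, there are $q,z,t\in V(D)$ with $t$ full and
$$
N[1]+t\leq\kappa q,\qquad\alpha_s(q)\leq z\ \ (s\in S),\qquad\rho z\leq(N+r)[1].
$$
\end{itemize}

\begin{pro}\label{dense}
If $S$ generates $G$ and $(*_r)$ holds, then $Lg_{r+1}(D\rtimes_\alpha G)$ is dense and connected.
\end{pro}

{\it Proof}.
It is enough to show that $Lg_{r+1}(B)$ is dense for $B=E\rtimes_\alpha G=C([0,1],D\rtimes_\alpha G)$. Indeed, density then passes to the quotient $D\rtimes_\alpha G$. Moreover, the segment between two left invertible columns is uniformly close to a path of left invertible columns, which gives connectedness.

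Let $x\in B^{r+1}$ have finite support. We first linearize it. Suppose that a matrix has the form $X_0+av^{-1}b$, with $a$ a column, $b$ a row and $v$ invertible. Then
$$
\begin{pmatrix}X_0&a\\-b&v\end{pmatrix}=
\begin{pmatrix}1&av^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}X_0+av^{-1}b&0\\0&v\end{pmatrix}
\begin{pmatrix}1&0\\-v^{-1}b&1\end{pmatrix}.
$$
With $v=1$ this replaces a monomial of word length at least two by two shorter monomials. With $v=u_s$ it removes a monomial of the form $cu_s^{-1}$, where $c\in E$ and $s\in S$. After finitely many steps we obtain an $(N+r)\times N$ matrix $X$, supported in $S$, which differs from $x\oplus1_{N-1}$ by invertible factors on both sides. By Lemma~\ref{schur} it suffices to approximate $X$ by left invertible matrices.

Take $\eta$ from $(*_r)$, then $F,\kappa,\rho$ from Proposition~\ref{hall}, and then $q,z,t$ from $(*_r)$. We use the same letters for representing projections. Compose the matrix of Proposition~\ref{hall} with isometries $1_N\oplus t\to q^{\oplus\kappa}$ and $z^{\oplus\rho}\to1_{N+r}$ over $D$. By (\ref{module}) we get $\Gamma\in\Hom_B(1_N\oplus t,1_{N+r})$, supported in $S$, such that $W_F(\Gamma)$ has a left inverse $Z$. For $\lambda\in\Hom_E(1_N,1_N\oplus t)$ we have
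$$
Z\,W_F(X+\Gamma\lambda)=Z\,W_F(X)+\Delta_{FS}(\lambda).
$$
By Proposition~\ref{gauss} this is left invertible for some arbitrarily small $\lambda$. Then $W_F(X+\Gamma\lambda)$ is left invertible, and so is $X+\Gamma\lambda$ by Lemma~\ref{window}.
\hfill$\Box$

\section{Topological stable rank of crossed products}

For an action $\alpha$ of $G$ on $A$, let $d(\alpha)$ be the least number of generators of the image of $G$ in $\Aut(\Cu(A))$. It is $0$ if the image is trivial, and $\infty$ if the image is not finitely generated. Our main result is the following.

\begin{Th}\label{main}
Let $A$ be a unital C*-algebra with $\tsr(A)=1$ and without non-zero finite dimensional representations. Let $\alpha$ be an action of a discrete amenable group $G$ on $A$. Then
\begin{enumerate}
\item $\tsr(A\rtimes_\alpha G)\leq2+d(\alpha)$;
\item $\tsr(A\rtimes_\alpha G)\leq2+\rc(A)$;
\item $\tsr(A\rtimes_\alpha G)\leq2$ if, for arbitrarily large $n$, there is an $\alpha$-invariant $x\in V(A)$ with $nx\leq[1]\leq(n+1)x$.
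\end{enumerate}
\end{Th}

Two more lemmas are needed. The first one produces the almost invariant fractions of the unit.

\begin{lem}\label{fraction}
Let $G$ act on $D$, let $S\subset G$ be finite, and suppose that at most $d$ elements of $S$ act non-trivially on $V(D)$. Let $N,M,\kappa,\rho$ be positive integers with $\rho\leq(1+\frac1{2NM})\kappa$. Then there are $q,z,t,w\in V(D)$, with $t$ full, such that
$$
N[1]+t\leq\kappa q,\quad\alpha_s(q)\leq z\ \ (s\in S),\quad\rho z\leq N[1]+w,\quad Mw\leq(d+1)[1].
$$
\end{lem}

{\it Proof}.
Let $K$ be a multiple of $M$, and put $n=K^2$ and $k=\lceil(N(n+1)+1)/(\kappa K)\rceil$. As $K\to\infty$,
$$
\frac{\rho k(K+1)}{n}\longrightarrow\frac{N\rho}{\kappa}\leq N+\frac1{2M}.
$$
Fix $K$ so large that $\rho k(K+1)\leq Nn+n/M$. By Lemma~\ref{monoid}(2) there is $x$ with $nx\leq[1]\leq(n+1)x$. For $s\in S$ we have
$$
K\alpha_s(Kx)\leq[1]\leq K(K+1)x.
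$$
Lemma~\ref{monoid}(3) gives $e_s$ with
$$
\alpha_s(Kx)\leq(K+1)x+e_s,\qquad M\rho k\,e_s\leq[1].
$$
If $s$ acts trivially on $V(D)$ we take $e_s=0$. The elements
$$
q=kKx,\quad t=x,\quad z=k(K+1)x+k\sum_{s\in S}e_s,\quad w=\frac nMx+\rho k\sum_{s\in S}e_s
$$
satisfy the four inequalities.
\hfill$\Box$

\begin{lem}\label{lift}
Let $A,G,I_0,I,D$ be as in Proposition~\ref{quotient}, and let $m\geq2$. If $Lg_m(D\rtimes_\alpha G)$ is dense and connected, then $\tsr(A\rtimes_\alpha G)\leq m$.
\end{lem}

{\it Proof}.
We use full crossed products, so that $D\rtimes_\alpha G$ is the quotient of $C=\ell^\infty(A)\rtimes_\alpha G$ by $I\rtimes_\alpha G$. Write $y\mapsto y(n)$ for the homomorphism $C\to A\rtimes_\alpha G$ given by the $n$-th coordinate, and let $\xi$ be the column $(1,0,\dots,0)$.

Let $x\in(A\rtimes_\alpha G)^m$, regarded as a constant element of $C^m$, and let $\varepsilon>0$. There is $x'\in C^m$ with $\|x-x'\|<\varepsilon$ whose image in the quotient is left invertible. Elements of the identity component of $GL_m$ lift to invertible elements. So Theorem~\ref{rieffel}(4) gives $U\in GL_m(C)$ and $y\in(I\rtimes_\alpha G)^m$ with $x'=U(\xi+y)$.

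Choose a positive $b\in I_0$ with $\|U\|\,\|y-byb\|<\varepsilon$, and then $n$ such that $a=b(n)$ satisfies $2[a]\leq[1]$. The column $x$ is within $2\varepsilon$ of $U(n)(\xi+a\,y(n)\,a)$. It remains to approximate $\xi+a\,y(n)\,a$ by left invertible columns.

For $\delta>0$ put $a_0=(a-\delta)_+$, and take a positive contraction $e\in C^*(a)$ with $a_0e=a_0$. Lemma~\ref{orth} gives $v\in A$ with $v^*v=e$ and $a_0v=0$. The column
$$
\xi+a_0\,y(n)\,a_0+(0,\delta v,0,\dots,0)
$$
tends to $\xi+a\,y(n)\,a$ as $\delta\to0$. Multiplying its second entry on the left by $v^*$ gives $\delta e$. So the left ideal generated by its entries contains $a_0$, and by the first entry it contains $1$.
\hfill$\Box$

\medskip

{\bf Proof of Theorem~\ref{main}}

Every column over $A\rtimes_\alpha G$ is a limit of finitely supported ones. So it suffices to show that each finite subset of $G$ lies in a subgroup $H$, generated by a finite set $S$ containing the identity, for which $A\rtimes_\alpha H$ satisfies the required estimate. In each case let $D$ be the algebra which Proposition~\ref{quotient} attaches to $H$. By Proposition~\ref{dense} and Lemma~\ref{lift}, condition $(*_r)$ implies $\tsr(A\rtimes_\alpha H)\leq r+1$.

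(1) We may assume that $d=d(\alpha)$ is finite. Choose $S$ to consist of lifts of $d$ generators of the image of $G$ in $\Aut(\Cu(A))$, together with finitely many elements of the kernel. By Proposition~\ref{quotient}(3), at most $d$ elements of $S$ act non-trivially on $V(D)$. Lemma~\ref{fraction} with $M=1$ gives $(*_{d+1})$.

(2) We may assume that $\rc(A)$ is finite. Put $r=\lfloor\rc(A)\rfloor+1$, and take $M$ from Proposition~\ref{quotient}(4) for $C=|S|+1$. Apply Lemma~\ref{fraction} with this $M$ and $d=|S|$. The element $w$ then satisfies $w\leq r[1]$, so $(*_r)$ holds.

(3) Given $N$, let $\eta=1/(2N)$ and $\rho\leq(1+\eta)\kappa$. Put $k=\lceil(N(n+1)+1)/\kappa\rceil$. For large $n$ we have $\rho k\leq(N+1)n$. Take such an $n$ and an $x$ as in the hypothesis, and regard $x$ as an element of $V(D)$. Then $q=z=kx$ and $t=x$ verify $(*_1)$.
\hfill$\Box$

\medskip

In the first two corollaries $A$, $G$ and $\alpha$ are as in Theorem~\ref{main}.

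\begin{coro}
If $A$ has strict comparison, or if every $\alpha_g$ is approximately inner, then $\tsr(A\rtimes_\alpha G)\leq2$. In particular $\tsr(A\otimes C^*(G))\leq2$.
\end{coro}

{\it Proof}.
We have $\rc(A)=0$ in the first case and $d(\alpha)=0$ in the second.
\hfill$\Box$

\begin{coro}
Let $B=A\rtimes_\alpha G$, and let $m$ be the integer part of any finite bound given by Theorem~\ref{main}. Then
$$
\pi_k(GL_{m-1}(B))\cong K_{k+1}(B)\qquad(k\geq0).
$$
\end{coro}

{\it Proof}.
We follow the method of \cite{Ri2}. Let $G\times{\mathbb Z}^l$ act through $G$. This changes none of the hypotheses, so $\tsr(C({\mathbb T}^l,B))\leq m$ for every $l$. Passing to a quotient, we may replace the torus by a closed ball.

Let $n\geq m$. A map from a sphere to $Lg_n(B)$ extends to a map from the ball to $B^n$, and the extension can be uniformly approximated by maps into $Lg_n(B)$. Hence $Lg_n(B)$ is weakly contractible. The last column defines a fibration $GL_n(B)\to Lg_n(B)$ whose fibre is homotopy equivalent to $GL_{n-1}(B)$. So $GL_{n-1}(B)\to GL_n(B)$ is a weak homotopy equivalence for all $n\geq m$, and Bott periodicity gives the result.
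\hfill$\Box$

\medskip

A C*-algebra is {\it tsr boundedly divisible} if it is isomorphic to $M_n(A_n)$ for arbitrarily large $n$, with $\tsr(A_n)$ bounded. For finite groups the following estimate is in \cite[Corollary~5.5]{OT}, where no condition on $K_0$ is needed.

\begin{coro}\label{divisible}
Let $A$ be a tsr boundedly divisible unital C*-algebra with $\tsr(A)=1$ and $K_0(A)$ torsion free. Then $\tsr(A\rtimes_\alpha G)\leq2$ for every action of a discrete amenable group.
\end{coro}

{\it Proof}.
Clearly $A$ has no non-zero finite dimensional representation. If $A\cong M_n(A_n)$, the class $x$ of a diagonal matrix unit satisfies $nx=[1]=n\alpha_g(x)$. So $x=\alpha_g(x)$ in $K_0(A)$, and by cancellation in $V(A)$. Apply Theorem~\ref{main}(3).
\hfill$\Box$

\begin{coro}
A finitely generated group $G$ is amenable if and only if the reduced crossed product $A\rtimes_{\alpha,r}G$ has finite stable rank for every action of $G$ on a unital C*-algebra $A$ of stable rank one without non-zero finite dimensional representations.
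\end{coro}

{\it Proof}.
One direction is Theorem~\ref{main}(1). If $G$ is not amenable, let it act by translation on the first factor of $A=\ell^\infty(G)\otimes CAR$. This algebra has stable rank one and no non-zero finite dimensional representation. A paradoxical decomposition of $G$ gives two isometries with orthogonal ranges in the crossed product, and Theorem~\ref{rieffel}(5) applies.
\hfill$\Box$

\begin{rk}
The constant $2$ cannot be lowered. Blackadar's symmetry of $C[0,1]\otimes CAR$, an algebra of stable rank one and radius of comparison zero, has a crossed product of stable rank two (\cite[Example~8.2.1]{Bl}, \cite[Remark~5.8]{OT}). Finite dimensional representations must also be excluded. For $A={\mathbb C}$ and $G={\mathbb Z}^l$ we have $d(\alpha)=0$, while $\tsr(C({\mathbb T}^l))=\lfloor l/2\rfloor+1$.
\end{rk}

We close with an algebra to which methods based on ${\mathcal Z}$-stability do not apply.

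\begin{ex}
Toms (\cite{To2}) constructed a simple unital inductive limit $A$ of matrix algebras over cubes which has stable rank one and fails strict comparison. It contains arbitrarily large matrix algebras unitally, so it is tsr boundedly divisible, and $K_0(A)$ is a subgroup of ${\mathbb Q}$. By Corollary~\ref{divisible}, every crossed product of $A$ by a discrete amenable group has stable rank at most two.
\end{ex}

\end{document}
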